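\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title[Expanders with a linear number of variables]
{Strong expanders in finite fields with a linear number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines, up to a constant factor, how many variables a polynomial needs in order to expand subsets of finite fields at a prescribed rate. For every $d$ we construct an integer polynomial of degree $2d-1$ in fewer than $10d$ variables which maps every generating set $A\subset\F_q$ with $|A|\geq q^{1/d}$ onto $\F_q$. For prime fields degree $d$ suffices. Both degrees are the smallest possible, and at least $d$ variables are necessary.

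For prime fields we also construct a polynomial in $O(d)$ variables which, on any product of sets of size at least $p^{1/d}$, takes every value asymptotically the expected number of times.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite subset of a field and let $K$ be the subfield it generates. For $f\in\mathbb Z[x_1,\dots,x_N]$ put
$$f(A)=\{f(a_1,\dots,a_N):a_i\in A\}.$$
We say that $f$ has exponent $d$ over a class of fields if
$$|f(A)|\gtrsim_f\min(|A|^d,|K|)$$
for all such $A$ in these fields. Since $|f(A)|\leq|A|^N$, one cannot hope for an exponent larger than $N$. (Here and below $X\lesssim Y$ means $X\leq CY$, where $C$ is absolute apart from any dependence shown by a subscript.)

For few variables the known exponents in $\F_p$ are well below $N$. Hart, Li and Shen (\cite{HLS}) obtained $147/146$ for $x+y^2$ in the range $|A|\leq p^{1/2}$. Yao Zhi (\cite{Zh26}) has raised this to $49/38$, up to logarithms, using the Szemer\'edi--Trotter theorem in positive characteristic due to Lewko (\cite{Le26}); see also Miao and Xie (\cite{MX26}). Roche-Newton, Rudnev and Shkredov (\cite{RRS16}) showed that $xy+z$ has exponent $3/2$. For very large sets, the expanding polynomials in two variables were classified by Tao (\cite{Ta15}).

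The usual way to reach a large exponent is to compose an expander with itself. Building on the sum-product theorem of Bourgain, Katz and Tao (\cite{BKT04}), Barak, Impagliazzo and Wigderson (\cite{BIW06}) showed that an iterate of $xy+z$ in $d^{O(1)}$ variables is nearly uniformly distributed on products of sets of size $p^{1/d}$. In general, iterating a $k$-variable expander of exponent $e$ gives exponent $d$ with about
$$d^{\log k/\log e}$$
variables. This is roughly $d^{2.71}$ for $xy+z$. For the rational function $(x-x')/(y-y')$, which has exponent $2$ (see \cite{DSW21}), it is $d^2$. The count is linear in $d$ only if the initial expander has the perfect exponent $e=k$.

A different construction is due to Glibichuk and Konyagin (\cite{GK07}). They proved that if $|A|>p^{1/(d-\epsilon)}$, then every element of $\F_p$ is a sum of $O(4^d\log(2+1/\epsilon))$ products of $d$ elements of $A$. Here the degree is essentially optimal, while the number of variables is exponential. General finite fields were treated by Glibichuk (\cite{Gl11}). Bourgain (\cite{Bo09}) proved cancellation in exponential sums with the monomial $x_1\cdots x_N$ under an optimal size condition, with a saving that decreases rapidly in $N$.

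Much more is known over the complex numbers. Garaev and Konyagin (\cite{GaK26}) recently gave a polynomial of degree $d$ in $d+2$ variables which has exponent $d$ over $\mathbb C$.

Hart, Li and Shen call a polynomial a strong expander if it takes all but boundedly many values on each sufficiently large set. They ask for the least number of variables of such an expander. We study this question with the size of the sets specified.

\begin{definition}
A polynomial $f\in\mathbb Z[x_1,\dots,x_N]$ is a \emph{strong expander of order $d$} if $f(A)=\F_q$ for every finite field $\F_q$ and every $A\subset\F_q$ with $|A|\geq q^{1/d}$ which lies in no proper subfield. We write $N(d)$ for the least number of variables of such a polynomial.
\end{definition}

In Section 2 we prove that
$$d\leq N(d)<10d,$$
and that the upper bound is achieved by a polynomial of the least possible degree. The same construction gives exponent $d$ over all fields with fewer than $9d$ variables. Its basic step comes from \cite{GK07}. The saving comes from choosing the auxiliary elements once at each scale and reusing them.

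These auxiliary elements are chosen in terms of $A$, so the argument says little about how often a value is taken. In Section 3 we give a second construction, in which three blocks of variables supply auxiliary elements for one another. It yields an asymptotic formula for every value in $\F_p$, on products of arbitrary sets of size $p^{1/d}$, still with $O(d)$ variables.

\section{Expansion estimates}

Throughout this section $A$ is a finite set with $n=|A|\geq2$, and $K$ is the field generated by $A$. We put $q=|K|$ and read $1/q=0$ if $K$ is infinite. For a finite non-empty $X\subset K$ define
$$\delta(X)=\frac1{|X|}-\frac1q.$$
This quantity is non-negative and is unchanged by non-zero dilations of $X$. For finite $X,Y\subset K$ with at least two elements each, define
$$Q(X,Y)=\Big\{\frac{x-x'}{y-y'}:\ x,x'\in X,\ y,y'\in Y,\ y\neq y'\Big\}.$$
We begin with some standard facts (compare \cite{BKT04,GK07}).

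\begin{lemma}\label{basic}
Let $Q=Q(X,Y)$.
\begin{enumerate}
\item One has $2|Q|<|X|^2|Y|^2$.
\item If $\xi\in K\setminus Q$, then $|X+\xi Y|=|X||Y|$.
\item If $K$ is finite, then $\delta(X+\xi Y)\leq\delta(X)/|Y|$ for some $\xi\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=|X||Y|\geq4$. Exchanging $(x,y)$ with $(x',y')$ shows that each non-zero element of $Q$ has at least two representations. Therefore
$$2|Q|\leq2+z(|X|-1)(|Y|-1)\leq2+z(z-3)<z^2,$$
which is (1). If $x+\xi y=x'+\xi y'$ with $(x,y)\neq(x',y')$, then $y\neq y'$ and $\xi\in Q$. This gives (2).

For (3), let $E(\xi)$ count the solutions of $x+\xi y=x'+\xi y'$. Separating the cases $y=y'$ and $y\neq y'$, we find
$$\sum_{\xi\in K}E(\xi)=q|X||Y|+|X|^2|Y|(|Y|-1).$$
Choose $\xi$ for which $E(\xi)$ is least. By Cauchy--Schwarz,
$$\frac1{|X+\xi Y|}\leq\frac{E(\xi)}{|X|^2|Y|^2}
\leq\frac1{|X||Y|}+\frac1q\Big(1-\frac1{|Y|}\Big)
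=\frac{\delta(X)}{|Y|}+\frac1q,$$
as required.
\end{proof}

\subsection{Quotient sets}

A good multiplier $\xi$ can always be found one step away from $Q(X,Y)$. For prime fields this is the main lemma of \cite{GK07}. The argument for other fields is in the spirit of Katz and Shen (\cite{KS07}) and Li and Roche-Newton (\cite{LRN11}).

\begin{lemma}\label{step}
There exist $r\in Q(X,Y)$ and $a,b,b'\in A$ such that $\xi=ar+b-b'$ has the following properties:
\begin{enumerate}
\item $\delta(X+\xi Y)\leq\delta(X)/|Y|$;
\item if $|X|^2|Y|^2\leq2q$, then $|X+\xi Y|=|X||Y|$.
\end{enumerate}
If $K=\F_p$ or $K$ has characteristic zero, then there is also such a $\xi$ of the form $r+1$ with $r\in Q(X,Y)$.
\end{lemma}

\begin{proof}
Write $Q=Q(X,Y)$. First suppose that $Q=K$. Then $K$ is finite, and (2) is vacuous by Lemma \ref{basic}(1). Take $\xi$ from Lemma \ref{basic}(3). It has both of the required forms: choose $a\neq0$, $b=b'$ and $r=\xi/a$, or choose $r=\xi-1$.

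Now suppose that $Q\neq K$. By Lemma \ref{basic}(2), every $\xi\in K\setminus Q$ satisfies (1) and (2). So assume, for a contradiction, that
$$aQ+b-b'\subset Q\qquad\text{for all }a,b,b'\in A.$$
Since $Q$ is finite, $aQ=Q$ for each non-zero $a\in A$, and hence $Q+b-b'=Q$ for all $b,b'\in A$. Thus the additive group
$$T=\{t\in K:Q+t=Q\}$$
is non-zero and satisfies $aT\subset T$ for all $a\in A$. Also $T\subset Q$, because $0\in Q$. The set $\{\lambda\in K:\lambda T\subset T\}$ is therefore a finite subring of $K$ containing $A$. It is a field, so it equals $K$. This forces $T=K$ and $Q=K$, a contradiction.

Finally, if $Q+1\subset Q$, then $Q$ contains all positive multiples of $1$. This is impossible in characteristic zero, and it contradicts $Q\neq K$ if $K=\F_p$.
\end{proof}

\subsection{Strong expanders}

For $c\geq2$ write $c=u+v$, where $u=v=c/2$ if $c$ is even, and $u=c-1$, $v=1$ if $c$ is odd. Starting from $d$ and repeatedly passing from $c$ to $u$, we obtain a decreasing sequence ending at $1$. We call it the chain of $d$.

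For each $c$ in the chain we define a polynomial $P_c$. It has $c$ displayed variables, together with further variables which we call \emph{parameters} and omit from the notation. Let $P_1(x)=x$. For $c=u+v$ introduce $2c+3$ new parameters: two $u$-tuples $s,s'$, two $v$-tuples $t,t'$, and single variables $a,b,b'$. Define
\begin{align*}
\alpha_c&=P_v(t)-P_v(t'),\\
\beta_c&=a\big(P_u(s)-P_u(s')\big)+(b-b')\alpha_c,\\
P_c(x,y)&=\alpha_cP_u(x)+\beta_cP_v(y),
\end{align*}
where $x$ is a $u$-tuple and $y$ is a $v$-tuple. The parameters introduced at earlier stages are \emph{the same in every occurrence} of $P_u$ and $P_v$. With the same convention put
$$f_d=P_d(x)+P_d(x'),$$
where $x,x'$ are disjoint $d$-tuples. Define $P_d^*$ and $f_d^*$ by the same recursion, with both $a$ and $b-b'$ replaced by $1$. In forming a set such as $P_d(A)$, the parameters range over $A$ like all other variables.

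\begin{theorem}\label{strong}
The polynomials $P_d$ and $f_d$ have degree at most $2d-1$, and have at most $9d-8$ and $10d-8$ variables respectively. Let $A$ be a finite subset of any field with $|A|\geq2$, let $K$ be the subfield it generates, and let $q=|K|$.
\begin{enumerate}
\item One has
$$|P_d(A)|>\tfrac12\min(|A|^d,q).$$
If $|A|^{2d}\leq2q$, then $|P_d(A)|\geq|A|^d$.
\item If $|A|^d\geq q$, then $f_d(A)=K$. In particular, $f_d$ is a strong expander of order $d$.
\item If $K=\F_p$ or $K$ has characteristic zero, then the conclusions about $A$ in (1) and (2) also hold for $P_d^*$ and $f_d^*$. These polynomials have degree at most $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $v\leq u$, induction gives $\deg\alpha_c\leq2v-1$ and $\deg\beta_c\leq2u$. Hence $\deg P_c\leq2c-1$. In the starred recursion the corresponding bounds are $v$, $u$ and $c$.

Let $m(c)$ be the number of parameters of $P_c$. Then
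$$m(1)=0,\qquad m(2c)=m(c)+4c+3,\qquad m(2c+1)=m(c)+8c+8.$$
By induction $m(c)\leq8c-8$, which gives the stated numbers of variables.

We now assign values in $A$ to the parameters, moving up the chain. Once the parameters of $P_c$ are fixed, put
$$X_c=\{P_c(x):x\in A^c\}\subset K,\qquad\delta_c=\delta(X_c).$$
Thus $X_1=A$. Suppose that $c=u+v$ and that $X_u,X_v$ have been constructed. Apply Lemma \ref{step} to these two sets, obtaining $r,a,b,b'$ and $\xi$. Choose $s,s'\in A^u$ and $t,t'\in A^v$ so that
$$r=\frac{P_u(s)-P_u(s')}{P_v(t)-P_v(t')}.$$
Then $\alpha_c\neq0$ and $\beta_c=\xi\alpha_c$, so $X_c=\alpha_c(X_u+\xi X_v)$. In particular $|X_c|\geq2$, and the construction can continue. By Lemma \ref{step} and induction,
\begin{equation}\label{two}
\delta_c\leq\frac{\delta_u}{|X_v|},\qquad\text{and}\qquad
|X_c|=n^c\ \text{ whenever }n^{2c}\leq2q.
\end{equation}
This proves the second assertion of (1), and all of (1) if $K$ is infinite.

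Let $K$ be finite. We claim that
\begin{equation}\label{claim}
\delta_c<\max(n^{-c},q^{-1})
\end{equation}
throughout the chain. This is clear for $c=1$. Let $c=u+v$. If $\delta_u<1/q$, then $\delta_c<1/q$ by (\ref{two}). Otherwise the induction hypothesis gives $1/q\leq\delta_u<n^{-u}$, and there are two cases. If $|X_v|=n^v$, then $\delta_c<n^{-c}$. If not, then $v=u$ and $n^{2u}>2q$, so
$$\delta_c\leq\delta_u(\delta_u+q^{-1})\leq2\delta_u^2<2n^{-2u}<q^{-1}.$$
This proves (\ref{claim}). Consequently $1/|X_d|<2\max(n^{-d},q^{-1})$, which completes (1).

If $n^d\geq q$, then $|X_d|>q/2$. Hence $X_d$ meets $z-X_d$ for every $z\in K$, and $f_d(A)\supset X_d+X_d=K$. This is (2). The same argument with $\xi=r+1$ proves (3).
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{lower}
A strong expander of order $d$ has at least $d$ variables and degree at least $2d-1$. An integer polynomial which has the same covering property only for prime fields has at least $d$ variables and degree at least $d$.
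\end{theorem}

\begin{proof}
Let $f$ have $N$ variables and degree $D$. Take
$$A=\{1,\dots,n\}\subset\F_p,\qquad n=\lceil p^{1/d}\rceil.$$
Then $|f(A)|\leq n^N$ and $|f(A)|\lesssim_f n^D$. If $f(A)=\F_p$ for all large $p$, it follows that $N\geq d$ and $D\geq d$.

Next let $q=p^{2d}$, write $\F_q=\F_p(\theta)$, and take $A=\F_p+\F_p\theta$. This set generates $\F_q$ and has $q^{1/d}$ elements. Since $f(A)$ lies in the $\F_p$-span of $1,\theta,\dots,\theta^D$, the equality $f(A)=\F_q$ requires $D\geq2d-1$.
\end{proof}

\begin{remark}
If $d$ is a power of $2$, then $m(d)=4d-4+3\log_2d$. In that case $P_d$ and $f_d$ have $(5+o(1))d$ and $(6+o(1))d$ variables. For maps into $K^\ell$ the loss nearly disappears when $\ell$ is large. Indeed, $\ell$ copies of $P_d$ with common parameters involve fewer than $(\ell+8)d$ variables, and together take at least $|A|^{\ell d}$ values when $|A|^{2d}\leq2q$.
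\end{remark}

\section{On equidistribution in prime fields}

We now count the representations of each value, and allow every variable to range over its own set.

\begin{theorem}\label{equi}
There is an absolute constant $C$ with the following property. For every $d\geq1$ there is an explicit $g_d\in\mathbb Z[x_1,\dots,x_N]$ with $N\leq Cd$ such that, for every prime $p$, every $E=A_1\times\dots\times A_N\subset\F_p^N$ with all $|A_i|\geq n\geq1$, and every $t\in\F_p$,
$$\left||\{x\in E:g_d(x)=t\}|-\frac{|E|}p\right|
\lesssim_d\big(n^{-d}+p^{-3/2}\big)|E|.$$
If $n\geq p^{1/d}$, then every non-trivial additive character $\chi$ satisfies
$$\Big|\sum_{x\in E}\chi(g_d(x))\Big|\lesssim_d p^{-3/2}|E|,$$
and every $t\in\F_p$ has $(1+O_d(p^{-1/2}))|E|/p$ representations.
\end{theorem}

The polynomials of Section 2 do not have this property for large $d$. They vanish whenever $\alpha_2=\beta_2=0$, and this happens on a proportion at least $|A|^{-2}$ of the inputs from $A$. We need a construction which degenerates only if a positive proportion of its variables take exceptional values.

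All random variables below take finitely many values. For a random variable $X$ in $\F_p$ we write
$$\|X\|=\max_{t\in\F_p}\Prob(X=t).$$
The proof relies on two known estimates. One is Lewko's incidence theorem. The other is the classical bound for bilinear sums, which follows from Cauchy--Schwarz and Plancherel because $\sum_t\Prob(X=t)^2\leq\|X\|$.

\begin{theorem}[\cite{Le26}, Theorem 1]\label{ST}
The number of incidences between $a$ points and $b$ distinct lines in $\F_p^2$ is at most
$$3(ab)^{2/3}+a+b+2ab/p.$$
\end{theorem}

\begin{lemma}\label{bilinear}
If $X,Y$ are independent and $\chi$ is a non-trivial additive character, then
$$|\mathbb E\,\chi(XY)|\leq(p\|X\|\|Y\|)^{1/2}.$$
\end{lemma}

Fix $k=4^9$. We first compose a fixed expander a bounded number of times, as in \cite{BIW06}.

\begin{lemma}\label{growth}
There is an integer polynomial $G$ in $k$ variables such that, if $X_1,\dots,X_k$ are independent and $\|X_i\|\leq\lambda$ for all $i$, then
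$$\|G(X_1,\dots,X_k)\|\lesssim\lambda^{12}+p^{-1}.$$
\end{lemma}

\begin{proof}
Let $\varphi(x,y,z,w)=x+yz+w$. We claim that
\begin{equation}\label{phi}
\|\varphi(X_1,X_2,X_3,X_4)\|\lesssim\lambda^{4/3}+p^{-1}.
\end{equation}
Both this claim and the lemma are trivial for $\lambda>1$. Otherwise let $M=\lfloor1/\lambda\rfloor$, so that $M\geq1/(2\lambda)$. The distributions with all probabilities at most $1/M$ form a polytope, whose vertices are the uniform distributions on sets of size $M$. By independence we may assume that each $X_i$ has such a distribution.

The solutions of $\varphi=t$ are then incidences between $M^2$ points $(z,w)$ and the $M^2$ distinct lines $w=t-x-yz$. By Theorem \ref{ST} their number is at most $5M^{8/3}+2M^4/p$. Dividing by $M^4$ gives (\ref{phi}).

Let $G$ be obtained by composing $\varphi$ along a complete $4$-ary tree of depth $9$, with distinct variables at the leaves. Applying (\ref{phi}) at each level gives $\|G\|\lesssim\lambda^{(4/3)^9}+p^{-1}$, and $(4/3)^9>12$.
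\end{proof}

The next lemma takes the place of Lemma \ref{step}. It rests on the familiar device of hashing a vector by evaluating the corresponding polynomial at a point.

\begin{lemma}\label{seed}
For every integer $h\geq1$ there is an integer polynomial $\Phi_h(s;W)$, where $s$ is one variable and $W$ is a $2kh$-tuple, with the following property. Let $n\geq1$ be real, and let $W$ have independent coordinates $W_i$ with $\|W_i\|\leq1/n$. Then there is a set $Z_W\subset\F_p$, depending only on $n$ and the distribution of $W$, such that $|Z_W|\leq2khn^h$ and
$$\|\Phi_h(s;W)\|\lesssim n^{-12h}+p^{-1}\qquad\text{for every }s\notin Z_W.$$
\end{lemma}

\begin{proof}
Split $W$ into $h$-tuples $y^{(1)},\dots,y^{(2k)}$. For an $h$-tuple $y$ let
$$L_s(y)=y_1+y_2s+\dots+y_hs^{h-1}.$$
Define $\Phi_h(s;W)$ by substituting into $G$ the $k$ sums
$$L_s(y^{(2i-1)})+L_s(y^{(2i)}),\qquad1\leq i\leq k.$$

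Let $y$ be one of the $2k$ tuples, let $y'$ be an independent copy of it, and put
$$w_y(s)=\Prob\big(y\neq y',\ L_s(y)=L_s(y')\big).$$
A non-zero polynomial of degree less than $h$ has fewer than $h$ roots, so $\sum_sw_y(s)\leq h$. Thus $w_y(s)>n^{-h}$ for at most $hn^h$ values of $s$. Let $Z_W$ consist of these values for all $2k$ tuples.

For $s\notin Z_W$ each tuple $y$ satisfies
$$\sum_t\Prob(L_s(y)=t)^2=\Prob(y=y')+w_y(s)\leq2n^{-h}.$$
By Cauchy--Schwarz, $\|L_s(y^{(2i-1)})+L_s(y^{(2i)})\|\leq2n^{-h}$ for every $i$. These $k$ sums are independent, so Lemma \ref{growth} applies.
\end{proof}

We also need to know that a product remains spread out after we add terms which involve only one of its factors. This use of Cauchy--Schwarz is standard (compare \cite{BNS92}).

\begin{lemma}\label{isolate}
Let $U,V$ be independent. Let $X,F$ be $\F_p$-valued functions of $U$, and let $Y,H$ be $\F_p$-valued functions of $V$. Then
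$$\|XY+F+H\|\leq(\|X\|+\|Y\|)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $U'$ be a copy of $U$ independent of $(U,V)$, and let $X',F'$ be the corresponding values. Cauchy--Schwarz in $V$ gives
\begin{align*}
\Prob(XY+F+H=t)^2&\leq\Prob(XY+F+H=X'Y+F'+H=t)\\
&\leq\Prob\big((X-X')Y=F'-F\big).
\end{align*}
The event $X=X'$ has probability at most $\|X\|$. For fixed $U,U'$ with $X\neq X'$, the last equation determines $Y$, and so has probability at most $\|Y\|$.
\end{proof}

We now define polynomials $S_j$ in $4k\cdot3^j$ variables. Let $S_0$ be $G$ applied to the first $k$ of its $4k$ variables. Given $S_j$, put $h=3^j$ and take three disjoint blocks of variables
$$B_i=(U_i,V_i),\qquad i=1,2,3,$$
where each $U_i$ and each $V_i$ is a $2kh$-tuple. With $s_i=S_j(B_i)$, define
\begin{equation}\label{cycle}
\begin{split}
S_{j+1}={}&\Phi_h(s_1;U_2)\,\Phi_h(s_1;V_3)\\
&+\Phi_h(s_2;U_3)\,\Phi_h(s_2;V_1)\\
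&+\Phi_h(s_3;U_1)\,\Phi_h(s_3;V_2).
\end{split}
\end{equation}
No variables outside the three blocks are used. The sum will be well spread unless all three $s_i$ are exceptional. Thus the probability of failure is cubed when the number of variables is tripled.

\begin{lemma}\label{induction}
Let $h=3^j$, and let $n\geq1$ be real with $n^{4h}\leq p$. Suppose that the variables $x_i$ of $S_j$ are independent and satisfy $\|x_i\|\leq1/n$. Then for every $T\subset\F_p$,
$$\Prob(S_j\in T)\lesssim_j n^{-h}+|T|n^{-2h}.$$
\end{lemma}

\begin{proof}
For $j=0$, Lemma \ref{growth} gives $\|S_0\|\lesssim n^{-12}+p^{-1}\lesssim n^{-2}$.

Assume the lemma for $j$ and keep $h=3^j$. The hypothesis for $j+1$ is $n^{12h}\leq p$. Reading indices modulo $3$, let
$$Z_i=Z_{U_{i+1}}\cup Z_{V_{i+2}},$$
with the sets supplied by Lemma \ref{seed}. These sets are not random, and $|Z_i|\leq4khn^h$. The event $s_i\in Z_i$ depends only on $B_i$, and by induction it has probability $\lesssim_j n^{-h}$. The three blocks are independent, so
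\begin{equation}\label{allbad}
\Prob(s_1\in Z_1,\ s_2\in Z_2,\ s_3\in Z_3)\lesssim_j n^{-3h}.
\end{equation}

Now fix values of $B_1$, $V_2$ and $U_3$ for which $s_1\notin Z_1$. The remaining tuples $U_2$ and $V_3$ are independent and retain their distributions. The first line of (\ref{cycle}) is $XY$, where $X=\Phi_h(s_1;U_2)$ and $Y=\Phi_h(s_1;V_3)$. By Lemma \ref{seed},
$$\|X\|+\|Y\|\lesssim n^{-12h}+p^{-1}\lesssim n^{-12h}.$$
The second line depends on $U_2$ through $s_2$, but does not involve $V_3$. The third line depends on $V_3$ through $s_3$, but does not involve $U_2$. Lemma \ref{isolate} therefore applies. Averaging over the fixed variables, we obtain
$$\Prob(S_{j+1}=t,\ s_1\notin Z_1)\lesssim n^{-6h}\qquad(t\in\F_p).$$
By cyclic symmetry the same holds for the indices $2$ and $3$. Summing over $t\in T$ and adding (\ref{allbad}) yields
$$\Prob(S_{j+1}\in T)\lesssim_j n^{-3h}+|T|n^{-6h},$$
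which is the assertion for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
Choose $j$ so that $h=3^j$ satisfies $d\leq h<3d$. Let $R$ be obtained by substituting into $G$ a total of $k$ copies of $S_j$ in disjoint variables. Taking six copies of $R$ in disjoint variables, define
$$g_d=R_1R_2+R_3R_4+R_5R_6.$$
This polynomial has $24k^2h<72k^2d$ variables.

Let $x$ be uniformly distributed on $E$. Its coordinates are independent and satisfy $\|x_i\|\leq1/n$. Apply Lemma \ref{induction} with $|T|=1$ and with $\min(n,p^{1/(4h)})$ in place of $n$. For each copy of $S_j$ we get
$$\|S_j\|\lesssim_d n^{-d}+p^{-1/4}.$$
Lemma \ref{growth} then gives
\begin{equation}\label{R}
\|R_i\|\lesssim_d n^{-d}+p^{-1},\qquad1\leq i\leq6.
\end{equation}

Suppose first that $n^d<p$. Fix $R_1$ and $R_3,\dots,R_6$. If $R_1\neq0$, then the equation $g_d=t$ determines $R_2$. Hence
$$\Prob(g_d=t)\leq\|R_1\|+\|R_2\|\lesssim_d n^{-d}.$$
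Since also $1/p<n^{-d}$, the required estimate follows.

Suppose next that $n^d\geq p$. Then $\|R_i\|\lesssim_d1/p$ by (\ref{R}). Independence and Lemma \ref{bilinear} give
$$|\mathbb E\,\chi(g_d)|=\prod_{i=1}^3|\mathbb E\,\chi(R_{2i-1}R_{2i})|\lesssim_d p^{-3/2}$$
for every non-trivial $\chi$. By Fourier inversion,
$$|\Prob(g_d=t)-p^{-1}|\lesssim_d p^{-3/2}$$
for every $t$. This proves the remaining assertions.
\end{proof}

\begin{remark}
The number of variables in Theorem \ref{equi} is optimal up to the constant, by Theorem \ref{lower} and its proof. Moreover, the argument used only that the coordinates are independent and satisfy $\|x_i\|\leq1/n$. Thus a fixed polynomial turns $O(1/\epsilon)$ independent sources in $\F_p$, each of min-entropy at least $\epsilon\log p$, into an almost uniform element of $\F_p$ as $p\to\infty$. The polynomial of \cite{BIW06} uses $(1/\epsilon)^{O(1)}$ sources.
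\end{remark}

\begin{remark}
We have determined the order of growth of $N(d)$ but not the constant. We do not know whether $(1+o(1))d$ variables can give exponent $d$ over finite fields, as they do over $\mathbb C$ (\cite{GaK26}). The constant $C$ and the degree of $g_d$ are large, and our constructions do not improve the known exponents in two, three or four variables.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BNS92} L. Babai, N. Nisan and M. Szegedy, \emph{Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs}, J. Comput. System Sci. 45 (1992).

\bibitem{BIW06} B. Barak, R. Impagliazzo and A. Wigderson, \emph{Extracting randomness using few independent sources}, SIAM J. Comput. 36 (2006).

\bibitem{Bo09} J. Bourgain, \emph{Multilinear exponential sums in prime fields under optimal entropy condition on the sources}, Geom. Funct. Anal. 18 (2009).

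\bibitem{BKT04} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004).

\bibitem{DSW21} D. Di Benedetto, J. Solymosi and E. White, \emph{On the directions determined by a Cartesian product in an affine Galois plane}, Combinatorica 41 (2021).

\bibitem{GaK26} M. Z. Garaev and S. V. Konyagin, \emph{On polynomial expanders with many variables and applications}, arXiv:2608.26349.

\bibitem{Gl11} A. A. Glibichuk, \emph{Sums of powers of subsets of an arbitrary finite field}, Izv. Math. 75 (2011).

\bibitem{GK07} A. A. Glibichuk and S. V. Konyagin, \emph{Additive properties of product sets in fields of prime order}, CRM Proc. Lecture Notes 43 (2007); arXiv:math/0702729.

\bibitem{HLS} D. Hart, L. Li and C.-Y. Shen, \emph{Fourier analysis and expanding phenomena in finite fields}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem{KS07} N. H. Katz and C.-Y. Shen, \emph{Garaev's inequality in finite fields not of prime order}, arXiv:math/0703676.

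\bibitem{Le26} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{LRN11} L. Li and O. Roche-Newton, \emph{An improved sum-product estimate for general finite fields}, SIAM J. Discrete Math. 25 (2011).

\bibitem{MX26} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{RRS16} O. Roche-Newton, M. Rudnev and I. D. Shkredov, \emph{New sum-product type estimates over finite fields}, Adv. Math. 293 (2016).

\bibitem{Ta15} T. Tao, \emph{Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, Contrib. Discrete Math. 10 (2015).

\bibitem{Zh26} Yao Zhi, \emph{Incidence methods for algebraic expanders over arbitrary fields}, arXiv:2611.24034.

\end{thebibliography}

\end{document}
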